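# Constraints on non-universal scaling in dimension four Ising spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the critical Binder cumulant of the four-dimensional Ising spin glass differs between bimodal and Laplacian interactions. We examine this claim analytically. On a four-dimensional lattice with $M$ spins per site, we prove that at matched temperatures the two models have asymptotically the same overlap distribution and Binder cumulant for large $M$. For weakly linked sites the result covers the critical region and sizes up to almost the square of the Ginzburg length. For the standard model, $M=1$, we assume only a weak form of finite size scaling. We then prove that the critical limit can neither distinguish discrete from continuous distributions nor be a nonconstant continuous function of the kurtosis. Universality at $M=1$ itself is not proved.

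---

In Renormalization Group Theory (RGT), microscopic details drop out as a critical system flows towards its fixed point [1]. Dimensionless quantities such as the Binder cumulant then have critical limits common to a whole universality class. The flow is governed by the nontrivial fixed point only beyond the Ginzburg length. On shorter scales the behavior is mean-field like.

For Ising spin glasses (ISGs) the corresponding field theory is cubic, with upper critical dimension six [2]. Little is known rigorously on a finite-dimensional lattice, where even the existence of spin glass order is open [3]. Critical results concern hierarchical lattices [4] and the Sherrington-Kirkpatrick (SK) model. For the SK model, Du and Huang obtained the critical overlap distribution with Gaussian interactions [5], and Pei transferred it to bounded symmetric interactions [6].

The numerical evidence is divided. Universality was supported in dimension three [7] and in dimension four [8]. Lundow and Campbell, however, estimated the critical Binder cumulant in dimension four at $0.523(3)$ for bimodal and $0.473(3)$ for Laplacian interactions [9], and later reported differing exponents as well [10]. They suggested two explanations: separate classes for discrete and continuous distributions, or a continuous dependence on the kurtosis. Here we prove that the difference vanishes in a four-dimensional large $M$ model, well beyond its Ginzburg length. To our knowledge no published comparison theorem reaches this regime. We then show that, for the model actually simulated, both explanations conflict with the scaling assumption used to analyze the data.

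Each site of a periodic four-dimensional hypercubic lattice of side $L\ge3$ carries $M$ Ising spins, so there are $N=ML^4$ spins. Lattices with many spins per site have been used before to study corrections to mean field [11]. Put $p_{xy}=1$ if $x=y$, $p_{xy}=p\in(0,1]$ for near neighbor sites, and $p_{xy}=0$ otherwise. A pair $e=\{i,j\}$ of distinct spins on sites $x,y$ is joined by a bond with probability $p_e=p_{xy}$, independently of other pairs. The Hamiltonian is

$$
\mathcal H=-M^{-1/2}\sum_{\text{bonds }e}J_e\sigma_e,\qquad \sigma_e=\sigma_i\sigma_j, \tag{1}
$$

with independent $J_e$ drawn from a symmetric law. The model of Ref. [9] is the case $M=p=1$.

Thermal averages over independent replicas $\sigma^1,\sigma^2,\dots$ are written $\langle\cdots\rangle$, and sample averages $[\cdots]$. The overlap and the Binder cumulant are

$$
q=\frac1N\sum_i\sigma_i^1\sigma_i^2,\qquad
g=\frac12\left(3-\frac{[\langle q^4\rangle]}{[\langle q^2\rangle]^2}\right). \tag{2}
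$$

For every sample, $\langle q^2\rangle=N^{-2}\sum_{ij}\langle\sigma_i\sigma_j\rangle^2\ge1/N$. As thermal parameter we take the natural variable of the high temperature series [12],

$$
\lambda=(1+8p)\,M\,\mathbb E\tanh^2\!\big(\beta J/\sqrt M\big). \tag{3}
$$

The mean-field transition is at $\lambda=1$.

**Theorem 1.** *Let $P_0,P_1$ be symmetric laws of variance one with $\mathbb E e^{c|J|}<\infty$ for some $c>0$, and let $k\ge1$. There are constants $C,M_0$, depending only on $P_0,P_1,k$, with the following property. Let $M\ge M_0$, $L^4\le M$, $0<p\le1$ and $0\le\zeta\le1$. Take the two models at temperatures giving the same value $\lambda\le1+\zeta$, and put*

$$
\delta=C(\log M)^9L^4\left(M^{-1}+\zeta^2\right). \tag{4}
$$

*Then every function $U$ of $k$ replicas with values in $[0,1]$ satisfies*

$$
\big|[\langle U\rangle]_1-[\langle U\rangle]_0\big|\le\delta, \tag{5}
$$

*and the Binder cumulants satisfy*

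$$
\left|\log\frac{3-2g_1}{3-2g_0}\right|\le\delta. \tag{6}
$$

The bimodal, Gaussian and Laplacian laws all meet the hypothesis. Equation (5) bounds the total variation distance between the averaged overlap distributions. It therefore holds however the overlap is rescaled.

To locate this range physically we use standard power counting, which plays no part in the proof. Up to numerical factors, the replica action [2] is

$$
M\sum_x\mathrm{Tr}\,\{p(\nabla Q)^2-(\lambda-1)Q^2-Q^3\}.
$$

On a scale $\ell$ one has $Q^2\sim1/(Mp\ell^2)$, and the cubic term is of order $\ell/\ell_G$. The Ginzburg length and the width of the critical region are

$$
\ell_G=(Mp^3)^{1/2},\qquad \zeta_G=p/\ell_G^2=1/(Mp^2). \tag{7}
$$

Fluctuations shift the transition by an amount of order $\zeta_G\log\ell_G$.

Now choose $p=M^{-1/4}$, so that $\ell_G=M^{1/8}$ and $\zeta_G=M^{-1/2}$. For any small fixed $\epsilon>0$, Theorem 1 gives $\delta=O(M^{-2\epsilon}\log^9M)$ uniformly in

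$$
L\le \ell_G^2\,M^{-\epsilon},\qquad \lambda\le1+\zeta_GM^{\epsilon}. \tag{8}
$$

Thus $\ell_G$ and $L/\ell_G$ may both diverge as powers of $M$, and the temperature may pass through the whole critical region, while the bimodal and Laplacian values of $3-2g$ have a ratio tending to one. The estimates of Ref. [9] would make these values differ by five percent.

The proof replaces the bonds one at a time, following Talagrand [13] and Carmona and Hu [14]. Y.-T. Chen [15] and Pei [6] showed for mean-field models that the error can be expressed through two- and four-replica overlaps. Pei also used the interpolation between laws adopted below. Here the error must be summed over $L^4$ sites, and the two-replica term would be too large. Matching $\lambda$ removes that term exactly. The main work is to prove that the four-replica overlaps are quadratically small, on both sides of the mean-field transition.

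Put $K_e=\beta J_e/\sqrt M$ on a bond, $K_e=0$ if the bond is absent, and $t_e=\tanh K_e$. For $0\le s\le1$, let each bond independently take its $K_e$ from model 1 with probability $s$, and from model 0 otherwise. All estimates below are uniform in $s$, and $C$ may change from line to line. The quantity

$$
w_e=[t_e^2]=\frac{\lambda p_e}{(1+8p)M}
$$

does not depend on $s$. For large $M$, the bound $\lambda\le2$ forces both inverse temperatures to be at most $C$. Hence for fixed $n\ge1$ and $b\ge0$,

$$
\big[|K_e|^ne^{b|K_e|}\big]\le Cp_eM^{-n/2},\qquad \sum_ep_e\le\tfrac92M^2L^4. \tag{9}
$$

We shall also use $(1-|t_e|)^{-1}\le e^{2|K_e|}$.

For a set $A$ of replicas let $\sigma_i^A=\prod_{a\in A}\sigma_i^a$ and $q_x^A=M^{-1}\sum_{i\in x}\sigma_i^A$. Define

$$
W=\sum_x(q_x^{12})^4,\qquad V=\sum_x(q_x^{1234})^2,
$$

$$
r=\lceil\log M\rceil,\qquad \Delta=L^4(M^{-1}+\zeta^2).
$$

Write $\|X\|_n=[\langle|X|^n\rangle]^{1/n}$. Since $(X-b)_+^n\le n!\,e^{X-b}$, for $X\ge0$ we have

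$$
[\langle e^X\rangle]\le e^b\quad\Longrightarrow\quad\|X\|_n\le b+n. \tag{10}
$$

**Lemma 1.** $\|W\|_{2r}\le Cr\Delta$.

*Proof.* Let $Z=2^{-N}\sum_\sigma\prod_e(1+t_e\sigma_e)$ and $\tau_i=\sigma_i^1\sigma_i^2$. Let $E_\tau$ be the uniform average over $\tau$. For any function $f(\tau)\ge0$,

$$
[Z^2\langle f\rangle]=E_\tau f\prod_e(1+w_e\tau_e)\le E_\tau f\,e^{\sum_ew_e\tau_e}.
$$

Because $\sum_{xy}p_{xy}q_xq_y\le(1+8p)\sum_xq_x^2$, the exponent is at most $\frac12\lambda M\sum_x(q_x^{12})^2$.

Under $E_\tau$ the site overlaps are independent. Each takes $M+1$ values, and the value $u$ has probability at most $\exp\{-M(u^2/2+u^4/12)\}$ by the binomial entropy bound. Since $\zeta u^2/2-u^4/24\le3\zeta^2/2$, we obtain

$$
[Z^2\langle e^{MW/24}\rangle]\le e^B,\qquad E_\tau e^{\sum_ew_e\tau_e}\le e^B, \tag{11}
$$

where $B=L^4\{\log(M+1)+\tfrac32M\zeta^2\}$.

To remove the weight $Z^2$ we need a negative moment. We use the following theorem of W.-K. Chen [16]. If $F$ is a convex function of a standard Gaussian vector, and $\mathbb Ee^{uF}<\infty$ for all $u>0$, then $\Phi(u)=u^{-1}\log\mathbb Ee^{uF}$, with $\Phi(0)=\mathbb EF$, is convex on the real line. It has been applied to negative moments of partition functions in Ref. [17].

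Take $F=\log\hat Z$, where

$$
\hat Z=2^{-N}\sum_\sigma\prod_e\exp\big(\sqrt{w_e}\,G_e\sigma_e-w_e/2\big)
$$

and the $G_e$ are independent standard Gaussians. Then $\Phi(1)=0$, and $\Phi(2)\le B/2$ by Eq. (11). Convexity gives $\Phi(1)\le\frac14\Phi(-2)+\frac34\Phi(2)$, so $\mathbb E\hat Z^{-2}\le e^{3B}$.

Now pass from $\hat Z$ to $Z$ one bond factor at a time. With all other factors fixed, the partition function is a positive constant times one of

$$
1+t_em,\qquad e^{-w_e/2}\{\cosh(\sqrt{w_e}G_e)+m\sinh(\sqrt{w_e}G_e)\},
$$

where $|m|\le1$. By symmetry, Taylor expansion and Eq. (9), the mean inverse square of either expression is $1+3w_em^2+O(p_eM^{-2})$, uniformly in $m$. Each replacement thus costs a factor at most $1+Cp_eM^{-2}$, and

$$
[Z^{-2}]\le e^{3B+CL^4}.
$$

The Jensen and Cauchy-Schwarz inequalities now give

$$
[\langle e^{MW/48}\rangle]\le[Z^2\langle e^{MW/24}\rangle]^{1/2}[Z^{-2}]^{1/2}\le e^{2B+CL^4}.
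$$

The lemma follows from Eq. (10). ∎

For four replicas we use gauge symmetry instead of an annealed calculation.

**Lemma 2.** $\|V\|_r\le Cr^9\Delta$.

*Proof.* Expanding the power gives

$$
\langle V^r\rangle=M^{-2r}\sum_If_I^4,\qquad f_I=\langle\sigma_I\rangle. \tag{12}
$$

Here $I=(i_1,j_1,\dots,i_r,j_r)$ runs over lists in which $i_n$ and $j_n$ lie on the same site for each $n$, and $\sigma_I$ is the product of the listed spins. All terms are nonnegative.

Write $i=i_1$, and let $x$ be its site. The lists with $i=j_1$ contribute $(L^4/M)\langle V^{r-1}\rangle$. Each of the other $2r-2$ possible coincidences of $i$ with a later entry contributes $M^{-1}\langle V^{r-1}\rangle$.

In every remaining list, $i$ occurs exactly once. Reversing the signs of all bonds at $i$ then changes $f=f_I$ into $-f$. Condition on all the disorder except these signs, and let $E$ denote the average over them. Then $Ef=0$.

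Let $f^j$ be the value of $f$ after $K_{ij}$ alone is reversed, and put $\Gamma=\sum_j(f-f^j)^2$. The Poincaré inequality for independent signs [18] is $\mathrm{Var}\,F\le\frac14E\sum_j(F-F^j)^2$. Applied to $f$ and to $f^2$, it gives $Ef^2\le\frac14E\Gamma$ and $\mathrm{Var}(f^2)\le Ef^2\Gamma$. Therefore

$$
Ef^4\le\tfrac12Ef^4+\tfrac12E\Gamma^2+\tfrac1{16}(E\Gamma)^2,
\qquad\text{so}\qquad Ef^4\le2E\Gamma^2. \tag{13}
$$

Reversing $K_e$, with $e=\{i,j\}$, multiplies the Gibbs weight by a constant times $1-T\sigma_e$, where $T=\tanh2K_e$. Hence

$$
f-f^j=\frac{T\,(\langle\sigma_I\sigma_e\rangle-f\langle\sigma_e\rangle)}{1-T\langle\sigma_e\rangle}.
$$

We have $|T|/(1-|T|)\le h/\sqrt M$, where $h=\frac12\sqrt M\max_e(e^{4|K_e|}-1)$ does not depend on the signs. Let $j$ range over the spins on $x$ and its eight neighbors, and set

$$
a_I=M^{-1}\sum_j\langle\sigma_I\sigma_i\sigma_j\rangle^2,\qquad
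u_i=M^{-1}\sum_j\langle\sigma_i\sigma_j\rangle^2\le9.
$$

Then $\Gamma\le2h^2(a_I+u_if^2)$, and Eq. (13) yields

$$
[f_I^4]\le16\big[h^4(a_I^2+9u_if_I^4)\big]. \tag{14}
$$

The right side is nonnegative, so we may sum it over all lists. Let $\bar q_x^A$ be the sum of $q_y^A$ over $x$ and its neighbors, so that $\sum_x(\bar q_x^{12})^4\le9^4W$. Let $W'$ be $W$ evaluated on replicas 3 and 4. Hölder's inequality in $x$ gives

$$
M^{-2r}\sum_Ia_I^2=\Big\langle V^{r-1}\sum_xq_x^{1234}\,\bar q_x^{12}\,\bar q_x^{34}\Big\rangle
\le81\big\langle V^{r-1/2}(WW')^{1/4}\big\rangle. \tag{15}
$$

For the second term of Eq. (14), put $\bar u_x=M^{-1}\sum_{i\in x}u_i=\langle q_x^{12}\bar q_x^{12}\rangle$. Then $\sum_x\bar u_x^2\le81\langle W\rangle$, and

$$
M^{-2r}\sum_Iu_if_I^4\le\Big\langle V^{r-1}\sum_x|q_x^{1234}|\,\bar u_x\Big\rangle
\le9\langle V^{r-1/2}\rangle\langle W\rangle^{1/2}. \tag{16}
$$

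It remains to bound $h$. Put $X=\sqrt M\max_e|K_e|$, so that $h\le2Xe^{4X/\sqrt M}$. There are at most $5M^3$ possible bonds, so $[e^{c'X}]\le CM^3$ for some $c'>0$. Equation (10) gives $\|X\|_{32r}\le Cr$. For large $M$ we also have $\|e^{4X/\sqrt M}\|_{32r}\le(CM^3)^{1/(32r)}\le C$. Thus $\|h\|_{16r}\le Cr$.

Combine Eqs. (12) and (14)-(16), and apply Hölder's inequality with exponents $r/(r-\frac12)$, $4r$ and $4r$. For $v=\|V\|_r$ this gives

$$
v^r\le\frac{L^4+2r}{M}\,v^{r-1}+Cr^4\,v^{r-1/2}\,\|W\|_{2r}^{1/2}.
$$

Therefore $v\le2(L^4+2r)/M+Cr^8\|W\|_{2r}$, and Lemma 1 completes the proof. ∎

*Proof of Theorem 1.* Let $F(s)=[\langle U\rangle]$ in the interpolating model. Write $\langle\cdots\rangle_e$ for the thermal average with bond $e$ removed, and $m=\langle\sigma_e\rangle_e$. As a function of $t=t_e$,

$$
\langle U\rangle=\frac{\big\langle U\prod_{a=1}^k(1+t\sigma_e^a)\big\rangle_e}{(1+tm)^k}. \tag{17}
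$$

Because $U\ge0$, the $n$th derivative in $t$ is at most $C\langle U\rangle_e(1-|t|)^{-k-n}$ in modulus, for $n\le6$.

The derivative $F'(s)$ is a sum over $e$. Each term is $p_e$ times the difference between the averages of Eq. (17) under the two bond laws, averaged over the other bonds. Expand Eq. (17) through order $t^5$. The odd terms vanish by symmetry, and the terms of order zero and two cancel because $\lambda$ is matched.

Representing powers of $m$ by extra replicas, the coefficient of $t^4$ is $\langle UX_e\rangle_e$, where

$$
X_e=\sum_Ac_A\,\sigma_e^A .
$$

The sum is over four-element subsets $A$ of $\{1,\dots,k+4\}$, and the $c_A$ depend only on $k$. For $k=2$, for example, $X_e=3\sigma_e^{1234}-4\sigma_e^{1345}-4\sigma_e^{2345}+5\sigma_e^{3456}$. By Eq. (9), the remainder averages to $O(M^{-3})\langle U\rangle_e$.

Next restore the bond $e$. Expanding to first order and using symmetry again, the average of $\langle UX_e\rangle$ over $t_e$ differs from $\langle UX_e\rangle_e$ by $O(M^{-1})\langle U\rangle_e$. The same estimate with $X_e$ replaced by $1$ gives $[\langle U\rangle_e]\le2F(s)$ for large $M$.

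Let $D=O(M^{-2})$ be the difference between the fourth moments of $t$ under the two bond laws. Summing over $e$,

$$
F'(s)=D\sum_ep_e[\langle UX_e\rangle]+O(L^4/M)\,F(s). \tag{18}
$$

For each $A$,

$$
\Big|\sum_ep_e\sigma_e^A\Big|=\frac12\Big|M^2\sum_{xy}p_{xy}q_x^Aq_y^A-N\Big|
\le\frac92M^2\sum_x(q_x^A)^2+\frac N2,
$$

and $\sum_x(q_x^A)^2$ has the same distribution as $V$. Since $0\le U\le1$, Hölder's inequality and Lemma 2 give

$$
|F'(s)|\le Cr^9\Delta\,F(s)^{1-1/r}. \tag{19}
$$

Integration over $s$ proves Eq. (5).

For $U=q^2$ and $U=q^4$ we have $F(s)\ge N^{-2}\ge M^{-4}$, and hence $F(s)^{-1/r}\le e^4$. Equation (19) then bounds the derivative of $\log F$, and Eq. (6) follows. ∎

Theorem 1 needs large $M$. We now turn to $M=p=1$ and ask what form a failure of universality could take there. Give the symmetric laws $P$ the topology of weak convergence, which is complete and metrizable. Thermal averages are bounded continuous functions of the finitely many variables $\beta J_e$. So for each $L$, both $[\langle q^2\rangle]$ and $g(\beta,L)$ are jointly continuous in $(\beta,P)$.

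Fix a positive sequence $\epsilon_L\to0$, decaying as slowly as one wishes. Call $\gamma>0$ a *critical value* of $P$ if, for some $0<\beta<\infty$ and some finite $C$,

$$
|g(\beta,L)-\gamma|+[\langle q^2\rangle]\le C\epsilon_L\qquad\text{for all }L\ge3. \tag{20}
$$

In the usual picture each law has just one critical value, $g_c$, since $g\to0$ in the paramagnet and $[\langle q^2\rangle]$ stays positive in the ordered phase. The critical scaling form $g=g_c+AL^{-\omega}$ of Ref. [9], together with a power law decay of $[\langle q^2\rangle]$, gives Eq. (20) with $\epsilon_L=1/\log L$. A slower $\epsilon_L$ also accommodates logarithmic corrections from a marginal operator. We assume no uniformity in $P$, and no continuity of the critical temperature.

**Theorem 2.** *Let $\mathcal U$ be a nonempty open set of symmetric laws.*

*(a) Suppose that every atomless law in $\mathcal U$ has a critical value in a fixed countable set. Then every nonempty open subset of $\mathcal U$ contains a nonempty open set whose members all share a critical value from that set. These members include both finitely supported laws and laws with smooth densities.*

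*(b) Suppose that $\mathcal U$ contains the bimodal law, and that $\Psi$ is continuous on $[1,\infty)$. Suppose that every law in $\mathcal U$ with variance one and finite kurtosis $\kappa$ has $\Psi(\kappa)$ as its only critical value. Then $\Psi$ is constant.*

*Proof.* Let $\mathcal C_n$ be the set of pairs $(P,\gamma)$ with $1/n\le\gamma\le1$ that satisfy Eq. (20) with $C=n$ and some $\beta\in[1/n,n]$. By joint continuity and compactness of these intervals, $\mathcal C_n$ is closed, and so is its projection on the space of laws. Since $g\le1$, each law paired with any of its critical values belongs to some $\mathcal C_n$.

(a) The laws having an atom of mass at least $1/j$ form a closed set. This set is nowhere dense, because convolution with a narrow Gaussian removes all atoms. By hypothesis, $\mathcal U$ is covered by these sets together with the countably many closed sets $\{P:(P,\gamma)\in\mathcal C_n\}$. By Baire's theorem [19], in each nonempty open subset of $\mathcal U$ one of the latter sets has an interior point. Finitely supported laws and smooth laws are both dense, so this interior contains laws of both kinds.

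(b) Fix $\kappa_1>1$, and let $\mathcal K$ be the set of symmetric laws with $\mathbb EJ^2=1$ and $\mathbb EJ^4\le\kappa_1$. It is closed, by uniform integrability of $J^2$ and Fatou's lemma. The set $\mathcal U\cap\mathcal K$ contains the bimodal law and is covered by the projections of the $\mathcal C_n$. Baire's theorem gives a nonempty relatively open subset $\mathcal V\subset\mathcal U\cap\mathcal K$ contained in the projection of a single $\mathcal C_n$.

Mixing a member of $\mathcal V$ with a little of the bimodal law, we find $P\in\mathcal V$ with kurtosis $\kappa_0<\kappa_1$. Given $\kappa\in(\kappa_0,\kappa_1]$ and small $s>0$, put $a=\kappa_0+(\kappa-\kappa_0)/s$. Let $R$ give mass $1/(2a)$ to each of $\pm\sqrt a$, and the remaining mass to zero. The law

$$
P^{(s)}=(1-s)P+sR
$$

has variance one and kurtosis exactly $\kappa$, and it tends to $P$ as $s\to0$. For small $s$ it lies in $\mathcal V$, so $(P^{(s)},\Psi(\kappa))\in\mathcal C_n$. Since $\mathcal C_n$ is closed, $\Psi(\kappa)$ is a critical value of $P$. Hence $\Psi(\kappa)=\Psi(\kappa_0)$.

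Thus every $\kappa_1>1$ is the right endpoint of a nondegenerate interval on which $\Psi$ is constant. By continuity, the maximal such interval is closed. If its left endpoint exceeded $1$, the interval could be extended further. So $\Psi(\kappa_1)=\Psi(1)$. ∎

Assume, as the numerical analysis does, that each law concerned has a single critical value. Part (a) then shows that there cannot be one value for discrete and another for continuous distributions, even within a small neighborhood of the Laplacian law. Part (b) shows that if $g_c$ is a continuous function of the kurtosis alone, then the bimodal value $\Psi(1)$ and the Laplacian value $\Psi(6)$ are equal. Neither explanation proposed in Ref. [9] can therefore account for the reported difference.

These results do not settle universality for the standard model. Theorem 1 does not take $L\to\infty$ at fixed $M$, and it does not establish that a transition exists. Theorem 2 leaves room for a dependence on a bounded statistic such as $\mathbb E\tanh^4(\beta_cJ)$, or for classes separated by some other boundary. Any such effect would have to be asymptotically absent from the large $M$ models throughout the range of Eq. (8). Corrections to scaling at $L\le14$ remain the simplest interpretation of the simulation data.

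---

[1] K. G. Wilson and J. Kogut, Phys. Rep. **12**, 75 (1974).

[2] A. B. Harris, T. C. Lubensky, and J.-H. Chen, Phys. Rev. Lett. **36**, 415 (1976).

[3] Y. R. Pei, arXiv:2609.22301.

[4] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[5] H. Du and B. Huang, arXiv:2608.08752.

[6] Y. R. Pei, arXiv:2609.14273.

[7] M. Hasenbusch, A. Pelissetto, and E. Vicari, Phys. Rev. B **78**, 214205 (2008).

[8] T. Jörg and H. G. Katzgraber, Phys. Rev. B **77**, 214426 (2008).

[9] P. H. Lundow and I. A. Campbell, arXiv:1411.2155.

[10] P. H. Lundow and I. A. Campbell, arXiv:1507.01965.

[11] M. Campellone, B. Coluzzi, and G. Parisi, arXiv:cond-mat/9806235.

[12] D. Daboul, I. Chang, and A. Aharony, Eur. Phys. J. B **41**, 231 (2004).

[13] M. Talagrand, Random Struct. Algorithms **21**, 197 (2002).

[14] P. Carmona and Y. Hu, Ann. Inst. H. Poincaré Probab. Stat. **42**, 215 (2006).

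[15] Y.-T. Chen, Ann. Inst. H. Poincaré Probab. Stat. **55**, 528 (2019).

[16] W.-K. Chen, arXiv:2311.08351, Theorem 1.

[17] Y. Chen, arXiv:2607.21392; C. Cosco, S. Nakajima, and O. Zeitouni, arXiv:2610.41989.

[18] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities* (Oxford University Press, 2013), Ch. 3.

[19] J. C. Oxtoby, *Measure and Category*, 2nd ed. (Springer, 1980).
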